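\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Sc}{\mathbf S^1}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp Central Limit Theorem on the circle]{The Sharp Central Limit Theorem for Random Homeomorphisms of the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Central Limit Theorem is proved for random iterations of circle homeomorphisms under the sole assumption that they have no common invariant measure. We determine which moduli of continuity of the observable are admissible, and the optimal rate of convergence for each of them.
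\end{abstract}

\maketitle

\section{Introduction}

This paper is about Markov chains obtained by composing independent, identically distributed homeomorphisms of the circle. Szarek and Zdunik \cite{SZ} proved the Central Limit Theorem {\bf (CLT)} for H\"older observables when finitely many homeomorphisms act minimally and have no common invariant probability measure. \L uczy\'nska and Szarek \cite{LS} obtained the CLT and the law of the iterated logarithm for minimal random walks, and Gelfert and Salcedo \cite{GS} replaced minimality by proximality. These theorems give no rate of convergence. Barrientos and Malicet \cite{BM} proved quasi-compactness of the Markov operator, which opens the way to rates, for mostly contracting Lipschitz maps. Their results cover $C^1$ circle diffeomorphisms under moment conditions. For general homeomorphisms, Choi \cite{Choi} strengthened the contraction theorem of Malicet \cite{Mal} by exponential bounds on the probability that contraction fails.

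Our first goal is a quantitative CLT which keeps only one of these hypotheses, the absence of a common invariant measure. The maps may be infinitely many and need not preserve orientation. No minimality, proximality, smoothness or moment condition is imposed. For an observable with modulus of continuity $\omega$ and positive asymptotic variance we show, uniformly in the starting point, that the Kolmogorov distance from the normal law after $n$ steps is at most
\begin{equation}\label{eq:intro}
C\sum_{k=0}^\infty\frac{\omega(2^{-k})}{\sqrt{n+k}}
\end{equation}
(Theorem \ref{thm:clt}). If there are several ergodic stationary measures, the statement is made on the basin of each. In particular, the Berry--Esseen rate $n^{-1/2}$ holds for all Dini continuous observables. It also holds for all observables of finite $p$-variation, such as indicators of arcs.

Our second goal is to show that \eqref{eq:intro} is optimal for every concave $\omega$. One minimal system of three piecewise linear maps suffices (Theorem \ref{thm:sharp}). If the series diverges, the CLT fails for some observable with modulus $\omega$. If it converges, the bound is attained up to a constant factor. Systems with a common invariant measure are not classified here, but Remark \ref{rem:rot} shows that they cannot be included.

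The main tool is the quasi-compactness of the Markov operator on functions of finite $p$-variation, $1<p<\infty$ (Theorem \ref{thm:qc}). We deduce it from two qualitative results of Malicet. Such spaces have long been used for expanding maps \cite{Kel}. Their advantage here is that every homeomorphism acts on them isometrically. We also use the martingale approximation of Gordin and Lif\v sic \cite{GL}. The convergence of \eqref{eq:intro} is a counterpart of the condition of Maxwell and Woodroofe \cite{MW}, which was used in \cite{SZ} and whose sharpness among general stationary sequences is due to Peligrad and Utev \cite{PU}. Almost sharp conditions for the rate $n^{-1/2}$, in terms of dependence coefficients of functionals of independent variables, were given by Jirak \cite{Jir}.

\section{Notation and basic information about the Markov chain}

Let $\Sc=\mathbb R/\mathbb Z$, with the usual distance $d$, and let $|I|$ be the length of an arc $I$. Let $\nu$ be a Borel probability measure on the group of all homeomorphisms of $\Sc$, with the uniform topology, and put $\Gamma=\supp\nu$. Unless stated otherwise we assume:
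\begin{itemize}
\item[{\bf (H)}] no Borel probability measure on $\Sc$ is invariant under all $g\in\Gamma$.
\end{itemize}
Let $g_1,g_2,\dots$ be independent with law $\nu$. Put $G_n=g_n\circ\dots\circ g_1$ and $X_n=G_n(X_0)$. We write $\Pp_x,\E_x$ when $X_0=x$, and $\Pp_\mu,\E_\mu$ when $X_0$ has law $\mu$ and is independent of the maps. For a bounded Borel function $f$ put
$$
Uf(x)=\int f(g(x))\,\nu(\mathrm dg),\qquad S_nf=\sum_{k=1}^nf(X_k),\qquad \mu(f)=\int f\,\mathrm d\mu .
$$
A probability measure $\mu$ is \emph{stationary} if $\mu(Uf)=\mu(f)$ for all such $f$. We denote by $\|f\|$ the supremum norm and by $\|f\|_F$ the supremum of $|f|$ on a set $F$.

Condition {\bf (H)} excludes finite orbits. Hence Theorems A and B of \cite{Mal} apply and give the following.

\begin{prop}[Malicet]\label{prop:mal}
{\rm (a)} For every $x$, almost surely there is a neighbourhood $I$ of $x$ with $\diam G_n(I)\to0$.

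{\rm (b)} The set $\mathcal E$ of ergodic stationary measures is finite. Their supports $F_\mu$ are pairwise disjoint and are the minimal closed sets mapped into themselves by $\Gamma$. For every $x$, $\Pp_x$-almost surely there is $\mu\in\mathcal E$ such that $F_\mu$ is the set of accumulation points of $(X_n)$ and $\frac1n\sum_{k=1}^n\delta_{X_k}\to\mu$ weakly.
\end{prop}

Let $A_\mu$ be the event that the last limit is $\mu$, and let $h_\mu(x)=\Pp_x(A_\mu)$. Then $h_\mu=1$ on $F_\mu$ and $h_\mu=0$ on the other supports. Stationary measures have no atoms. Otherwise the finite set of atoms of maximal mass would be preserved by $\Gamma$, contrary to {\bf (H)}.

For $1<p<\infty$ and $f:\Sc\to\mathbb C$ let
$$
\var(f)=\sup\Big(\sum_u|f(y_u)-f(x_u)|^p\Big)^{1/p},
$$
where the supremum runs over finite families of arcs $[x_u,y_u]$ with disjoint interiors. Using only subarcs of $I$ we obtain $\var(f;I)$. Let $V=V_p$ be the Banach space of functions with $\|f\|_V=\|f\|+\var(f)<\infty$. It contains the $1/p$-H\"older functions, and $\var(ff')\le\|f\|\var(f')+\|f'\|\var(f)$. Since $\var(f\circ g)=\var(f)$ for each homeomorphism $g$, we have $\|Uf\|_V\le\|f\|_V$.

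A function $s$ has \emph{at most $N$ steps} if it is constant on the elements of a partition of $\Sc$ into at most $N$ arcs, single points being allowed. Then $\|s\|_V\le3N\|s\|$.

\begin{defn}
A nonincreasing positive sequence $(\eps_k)_{k\ge0}$ is an \emph{approximation rate} for $\varphi:\Sc\to\mathbb R$ if for every $k$ there is a real function $s_k$ with at most $2^k$ steps such that $\|\varphi-s_k\|\le\eps_k$. We then put
$$
\tau_n=\sum_{k=0}^n\eps_k,\qquad R_n=\sum_{k=0}^\infty\frac{\eps_k}{\sqrt{n+k}}\qquad(n\ge1).
$$
\end{defn}

A function with modulus of continuity $\omega$ has approximation rate $\omega(2^{-k})$. A real function $\varphi\in V_p$ has approximation rate $C2^{-k/p}$; to see this, cut the range of the monotone function $x\mapsto\var(\varphi;[0,x])^p$ into $2^k$ equal parts. If $R_1<\infty$, then $R_n\to0$.

The letters $C$ and $c$ denote positive constants which may change from line to line.

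\section{Quasi-compactness}

A typical $G_n$ sends a short arc onto a very short arc in an unpredictable place. The following lemma turns this into a bound on variation.

\begin{lem}\label{lem:key}
For every $\epsilon>0$ there are a division of $\Sc$ into closed arcs $I_1,\dots,I_M$ and an integer $N$ with the following property. For all complex numbers $|z_n|\le1$, the operator $T=\frac1N\sum_{n=1}^Nz_nU^n$ satisfies
$$
\sum_{a=1}^M\var(Tf;I_a)^p\le\epsilon^p\var(f)^p\qquad\text{for }f\in V.
$$
\end{lem}

\begin{proof}
Fix $\delta>0$. By Proposition \ref{prop:mal}(a), each point lies in an open arc $I$ with $\Pp(|G_n(I)|\to0)>1-\delta$. By compactness we can divide $\Sc$ into closed arcs $I_1,\dots,I_M$, $M\ge2$, with the same property. Pick points $\xi_a\in I_a$.

For an even $K\ge4$ let $Q_k=[(k-1)/K,(k+1)/K]$, $1\le k\le K$. Every arc of length at most $1/K$ lies in some $Q_k$, and $\sum_k\var(f;Q_k)^p\le2\var(f)^p$. As there are no atoms, we can fix $K$ so that $\mu(Q_k)<\delta/M$ for all $k$ and all $\mu\in\mathcal E$.

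Let $\mathbf n$ be uniform on $\{1,\dots,N\}$ and independent of the maps, and put $G=G_{\mathbf n}$. Then $Tf=\E[z_{\mathbf n}f\circ G]$. By Proposition \ref{prop:mal}(b), the law of $G(\xi_a)$ tends weakly to $\sum_\mu h_\mu(\xi_a)\mu$ as $N\to\infty$. Let $E_a$ be the event $|G(I_a)|>1/K$. For large $N$ we have
$$
\Pp(E_a)\le\delta,\qquad \Pp(G(\xi_a)\in Q_k)\le\delta/M\qquad\text{for all }a,k.
$$

Take arcs $[x_u,y_u]\subset I_{a(u)}$ with disjoint interiors, and let $Z_u=|f(G(y_u))-f(G(x_u))|$. Then $|Tf(y_u)-Tf(x_u)|\le\E Z_u$. H\"older's inequality gives
$$
\sum_u\big(\E Z_u\mathbf 1_{E_{a(u)}}\big)^p\le\delta^{p-1}\,\E\sum_uZ_u^p\le\delta^{p-1}\var(f)^p .
$$
Outside $E_a$ the arc $G(I_a)$ lies in some $Q_k$, which then contains $G(\xi_a)$. Hence, by Jensen's inequality,
$$
\sum_u\big(\E Z_u\mathbf 1_{E_{a(u)}^c}\big)^p\le\sum_{a,k}\Pp(G(\xi_a)\in Q_k)\var(f;Q_k)^p\le2\delta\var(f)^p .
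$$
By Minkowski's inequality it is enough to choose $\delta$ with $\delta^{1-1/p}+(2\delta)^{1/p}\le\epsilon$.
\end{proof}

\begin{thm}\label{thm:qc}
Assume {\bf (H)} and let $1<p<\infty$. There are a finite rank projection $\Pi$ on $V_p$ commuting with $U$, an integer $r\ge1$ and $\rho\in(0,1)$ such that
$$
U^r\Pi=\Pi,\qquad\|U^n(\Id-\Pi)f\|_V\le C\rho^n\|f\|_V\quad\text{for }n\ge0,\ f\in V_p.
$$
The range $\mathcal H$ of $\Pi$ consists of continuous functions.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:key} with $\epsilon=1/7$. Let $\Lambda$ be the piecewise linear interpolation at the endpoints of the arcs $I_a$. The function $v=Tf-\Lambda Tf$ vanishes at these endpoints, and $\var(v;I_a)\le2\var(Tf;I_a)$. If an arc is not contained in a single $I_a$, the increment of $v$ over it is the sum of the increments over its first and last pieces. Therefore $\var(v)^p\le2^{p-1}\sum_a\var(v;I_a)^p$. Also $\|v\|\le\max_a\var(v;I_a)$. Thus $\|T-\Lambda T\|\le6/7$ on $V$, and $\Lambda T$ has finite rank.

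Suppose that some $\lambda$ with $|\lambda|=1$ lies in the essential spectrum of $U$, that is, in its spectrum modulo compact operators. Take $z_n=\bar\lambda^n$. By the spectral mapping theorem, $1$ lies in the essential spectrum of $T$, which is impossible. Since $U$ is a contraction, its essential spectral radius is less than $1$. So its spectrum on the unit circle consists of finitely many isolated eigenvalues of finite multiplicity. They are semisimple, because the powers of $U$ are bounded. Let $\Pi$ be the corresponding spectral projection. The exponential estimate follows.

Let $Uw=\lambda w$, where $|\lambda|=1$ and $0\ne w\in V$. With $z_n=\bar\lambda^n$ we have $Tw=w$. By Lemma \ref{lem:key}, the oscillation of $w$ on each closed arc $I_a$ is at most $\epsilon\var(w)$. As $\epsilon$ is arbitrary, $w$ is continuous.

Choose $x$ with $|w(x)|=\|w\|$. From $\E_xw(X_n)=\lambda^nw(x)$ we get
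\begin{equation}\label{eq:eig}
w(X_n)=\lambda^nw(x)\qquad\Pp_x\text{-almost surely}.
\end{equation}
Hence $U^n(w^k)(x)=\lambda^{kn}w(x)^k$ for every $k\ge1$. If $\lambda^k$ were not an eigenvalue, the Ces\`aro means of $\bar\lambda^{kn}U^n$ would tend to $0$, contradicting this identity. So all powers of $\lambda$ belong to a finite set, and $\lambda$ is a root of unity. Let $r$ be a common multiple of the orders of these eigenvalues.
\end{proof}

\section{Ergodicity and the Poisson equation}

By Theorem \ref{thm:qc}, $\Pi=\lim_nU^{rn}$. Thus $\Pi$ preserves real functions and $\|\Pi f\|\le\|f\|$. As $\mathcal H$ is finite dimensional, also $\|\Pi f\|_V\le C\|f\|$. Put $F_*=\bigcup_{\mu\in\mathcal E}F_\mu$.

\begin{prop}\label{prop:H}
{\rm (a)} We have $h_\mu\in\mathcal H$, and $\frac1r\sum_{k<r}U^k\Pi f=\sum_{\mu\in\mathcal E}\mu(f)h_\mu$ for $f\in V$.

{\rm (b)} If $w\in\mathcal H$, then $\|w\|=\|w\|_{F_*}$.

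{\rm (c)} If $w\in\mathcal H$ and $x\in F_*$, then $w(X_r)=w(x)$ $\Pp_x$-almost surely.

{\rm (d)} If $\Gamma$ acts minimally, then $\mathcal E=\{\mu\}$ and $\Pi f=\mu(f)$.
\end{prop}

\begin{proof}
(a) The function $\bar f=\frac1r\sum_{k<r}U^k\Pi f$ is continuous and $U$-invariant, and $\mu(\bar f)=\mu(f)$ for $\mu\in\mathcal E$. By Proposition \ref{prop:mal}(b), the Ces\`aro means of $U^n\bar f$ tend to $\sum_\mu\mu(\bar f)h_\mu$. This gives the formula. Taking a Lipschitz $f$ equal to $1$ on $F_\mu$ and to $0$ on the other supports, we get $h_\mu\in\mathcal H$.

(b) If $|w(x)|=\|w\|$, then $U^{rn}w=w$ forces $w(X_{rn})=w(x)$ almost surely. The sequence $(X_{rn})$ accumulates only in $F_*$, and $w$ is continuous.

(c) The variance of $w(X_r)$ under $\Pp_x$ is $U^r|w|^2(x)-|w(x)|^2$. This function is continuous and nonnegative, and its integral against each $\mu\in\mathcal E$ is zero. So it vanishes on $F_*$.

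(d) Trajectories are almost surely dense. By \eqref{eq:eig}, an eigenfunction in $\mathcal H$ takes finitely many values, so it is constant. Now use (a).
\end{proof}

From now on $p=2$. We fix $\mu\in\mathcal E$ and write $F,A,h$ for $F_\mu,A_\mu,h_\mu$. For real $f\in V$ define
$$
\hat f=\sum_{k\ge0}U^k(\Id-\Pi)f+\frac1r\sum_{l=1}^r\sum_{k<l}U^k\Pi f .
$$
Then $\|\hat f\|_V\le C\|f\|_V$. By Proposition \ref{prop:H}(a), $\hat f-U\hat f=f-\mu(f)$ on $F$. Put
$$
M_n(f)=\sum_{k=1}^n\big(\hat f(X_k)-U\hat f(X_{k-1})\big),\qquad B(f,f')=U(\hat f\hat f')-U\hat f\cdot U\hat f' .
$$
The process $M(f)$ is a martingale with predictable variation $\langle M(f)\rangle_n=\sum_{k<n}B(f,f)(X_k)$. If $X_0\in F$, then
\begin{equation}\label{eq:cob}
|S_nf-n\mu(f)-M_n(f)|\le2\|\hat f\|_F ,
\end{equation}
and the same holds with $\sum_{k<n}f(X_k)$ in place of $S_nf$. At each point $B$ is a positive semidefinite bilinear form. Hence so is $\sigma(f,f')=\mu(B(f,f'))$. We write $\sigma(f)=\sigma(f,f)^{1/2}$, so that $\E_\mu M_n(f)^2=n\sigma(f)^2$.

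We shall need the seminorms
$$
|f|_m=\frac1m\sup_{x\in F}\sum_{k=0}^mU^k|f|(x)\qquad(m\ge1).
$$
Clearly $|\mu(f)|\le|f|_m\le2\|f\|$. By the Markov property, $\sum_{k\le n}U^k|f|\le(n+m)|f|_m$ on $F$.

\begin{lem}\label{lem:poisson}
Let $f\in V$ be real, let $m$ be a positive multiple of $r$, and put $\alpha=|f|_m+\rho^m\|f\|_V$. Then $\|\hat f\|_F\le Cm\alpha$, and for $x\in F$ and $n\ge1$,
$$
\E_xM_n(f)^2+\E_x\Big(\sum_{k<n}f(X_k)-n\mu(f)\Big)^2\le Cm(n+m)\alpha^2 .
$$
In particular $\sigma(f)\le C\sqrt m\,\alpha$, and $|B(f,f)|_{m'}\le Cm\alpha^2$ for $m'\ge m$. The constants depend only on $\nu$.
\end{lem}

\begin{proof}
On $F$ we have $\sum_{k<m}U^k(\Id-\Pi)f=\sum_{k<m}U^kf-m\mu(f)$, which is bounded by $2m\alpha$. The terms with $k\ge m$ contribute at most $C\alpha$. Finally $\Pi f=U^mf-U^m(\Id-\Pi)f$, so $\|\Pi f\|_F\le Cm\alpha$. This bounds $\hat f$.

Next, $B(f,f)=U(\hat f^2)-\hat f^2+(f-\mu(f))(\hat f+U\hat f)$ on $F$. Therefore
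$$
\E_xM_n(f)^2=\sum_{k<n}U^kB(f,f)(x)\le\|\hat f\|_F^2+4\|\hat f\|_F(n+m)\alpha .
$$
Together with \eqref{eq:cob} this proves the displayed estimate. The last two claims follow by letting $n\to\infty$ and by taking $n=m'+1$.
\end{proof}

\section{Central Limit Theorem}

Let $\varphi$ have an approximation rate $(\eps_k)$ with $R_1<\infty$. Subtracting a constant, we assume that $\mu(\varphi)=0$, and we write $S_n=S_n\varphi$. Constants may now depend on $(\eps_k)$. After centring the step functions we have
$$
\mu(s_k)=0,\qquad\|\varphi-s_k\|\le2\eps_k,\qquad\|s_k\|\le4\eps_0,\qquad\|s_k\|_V\le C2^k .
$$
Fix a multiple $b$ of $r$ with $\rho^b\le1/16$. For $j\ge0$ put
$$
m_j=b2^j,\qquad a_j=\eps_{\lfloor2^{j-1}\rfloor},\qquad\phi_j=s_{2^j},\qquad\eta_j=\phi_j-\phi_{j-1},
$$
where $\phi_{-1}=0$. Then $\|\eta_j\|\le4a_j$ and $\|\eta_j\|_V\le C2^{2^j}a_j$. So Lemma \ref{lem:poisson} applies to $\eta_j$ with $m=m_j$ and $\alpha\le Ca_j$.

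Let $J(n)=\lfloor\log_2n\rfloor$. Since $(\eps_k)$ is monotone,
\begin{equation}\label{eq:sums}
\sum_{j\le J(n)}a_jm_j\le C\tau_n,\qquad\sum_{j>J(n)}a_j\sqrt{m_j}\le CR_n,\qquad n\eps_{\lfloor n/2\rfloor}\le2\tau_n\le C\sqrt n\,R_n .
\end{equation}
In particular $\sum_ja_j\sqrt{m_j}\le C$ and $\tau_n=o(\sqrt n)$. As $\sigma(\eta_j)\le Ca_j\sqrt{m_j}$, the numbers $\sigma_n=\sigma(\phi_{J(n)})$ converge to a limit $\sigma$, and
\begin{equation}\label{eq:sigma}
|\sigma-\sigma_n|\le CR_n,\qquad|\sigma_n-\sigma_l|\le C\tau_n/\sqrt l\quad\text{for }1\le l\le n .
\end{equation}
Moreover $\|\hat\phi_{J(n)}\|_F\le C\tau_n$. By \eqref{eq:cob} and \eqref{eq:sums},
\begin{equation}\label{eq:mart}
|S_n-M_n(\phi_{J(n)})|\le C\tau_n\qquad\text{if }X_0\in F.
\end{equation}
Consequently $\sigma^2=\lim_n\frac1n\E_\mu S_n^2$. Lemma \ref{lem:poisson} also gives $\E_xS_n^2\le Cn$ for $x\in F$.

We first estimate the characteristic function of $S_l$ for $l$ up to the order $t^{-2}$. For this we need a standard form of Lindeberg's argument.

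\begin{lem}\label{lem:lind}
Let $M$ be a real martingale with $M_0=0$ and increments bounded by $\delta$. For $v\ge0$ and $t\in\mathbb R$,
$$
\big|\E e^{itM_l}-e^{-vt^2/2}\big|\le|t|^3\delta v+t^2\big(\E|\langle M\rangle_l-v|+\delta^2\big).
$$
\end{lem}

\begin{proof}
Let $\vartheta$ be the largest $k\le l$ with $\langle M\rangle_k\le v$. It is a stopping time, because $\langle M\rangle$ is predictable. Put $Y_k=\exp(itM_k-t^2(v-\langle M\rangle_k)/2)$. For a centred variable $D$ with $|D|\le\delta$ and variance $w$, Taylor's formula gives $|\E e^{itD}-e^{-wt^2/2}|\le|t|^3\delta w$. Applying this conditionally and summing over $k\le\vartheta$, we get $|\E Y_\vartheta-Y_0|\le|t|^3\delta v$. Further,
$$
|\E Y_\vartheta-\E e^{itM_\vartheta}|\le\tfrac{t^2}2\E(v-\langle M\rangle_\vartheta),\qquad|\E e^{itM_l}-\E e^{itM_\vartheta}|\le\tfrac{t^2}2\E(\langle M\rangle_l-\langle M\rangle_\vartheta).
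$$
Both $v-\langle M\rangle_\vartheta$ and $\langle M\rangle_l-\langle M\rangle_\vartheta$ are at most $|\langle M\rangle_l-v|+\delta^2$.
\end{proof}

\begin{lem}\label{lem:block}
For $x\in F$, $0\le l\le n$ and $t\in\mathbb R$,
$$
\big|\E_xe^{itS_l}-e^{-l\sigma_n^2t^2/2}\big|\le C\tau_n|t|(1+lt^2).
$$
\end{lem}

\begin{proof}
Let $l\ge1$ and $J=J(l)$. Write $B(\phi_J,\phi_J)=\sum_{j\le J}B_j$, where $B_j=B(\eta_j,\phi_j+\phi_{j-1})$. For $k\le j$, the Cauchy--Schwarz inequality and Lemma \ref{lem:poisson} give
$$
|B(\eta_j,\eta_k)|_{m_j}\le|B(\eta_j,\eta_j)|_{m_j}^{1/2}\,|B(\eta_k,\eta_k)|_{m_j}^{1/2}\le Ca_j\sqrt{m_j}\cdot a_k\sqrt{m_k}.
$$
Summing over $k$, we obtain $|B_j|_{m_j}\le Ca_j\sqrt{m_j}$. Also $\|B_j\|_V\le C4^{2^j}a_j$. So Lemma \ref{lem:poisson} applies again, now to $B_j$, with $m=m_j\le bl$ and $\alpha\le Ca_j\sqrt{m_j}$. It yields
$$
\E_x\big|\langle M(\phi_J)\rangle_l-l\sigma_l^2\big|\le\sum_{j\le J}\E_x\Big|\sum_{k<l}B_j(X_k)-l\mu(B_j)\Big|\le C\sqrt l\sum_{j\le J}a_jm_j\le C\tau_l\sqrt l .
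$$
The increments of $M(\phi_J)$ are bounded by $C\tau_l$, and $\tau_l\le C\sqrt l$. By Lemma \ref{lem:lind} and \eqref{eq:mart},
$$
\big|\E_xe^{itS_l}-e^{-l\sigma_l^2t^2/2}\big|\le C\tau_l\big(|t|+t^2\sqrt l+|t|^3l\big).
$$
By \eqref{eq:sigma}, replacing $\sigma_l$ with $\sigma_n$ costs at most $C\tau_nt^2\sqrt l$. Finally $|t|\sqrt l\le1+lt^2$.
\end{proof}

Next we control the dependence on the starting point. For fixed $t$ put
$$
f_l(x)=\E_x\big[e^{itS_l}\mathbf 1_A\big],\qquad u_l=\|f_l\|,\qquad o_l=\inf_{w\in\mathcal H}\|f_l-w\| .
$$
The event $A$ is shift invariant, so $f_0=h$ and $f_{l+1}=U(e^{it\varphi}f_l)$. In particular $1=u_0\ge u_1\ge\cdots$. Let $\tilde\eps_k=\eps_{\lfloor k/b\rfloor}+2^{-k/b}$. This sequence decreases, and $\sum_{k\le n}\tilde\eps_k\le C\tau_n$.

\begin{lem}\label{lem:osc}
There is $t_0\in(0,1]$ such that for $|t|\le t_0$ and all $l$,
$$
o_l\le C|t|\sum_{k=1}^l\tilde\eps_k\,u_{l-k}.
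$$
\end{lem}

\begin{proof}
For $v\in V$ let $[v]=\sup_{k\ge0}\rho^{-k}\|U^k(\Id-\Pi)v\|_V$. This seminorm vanishes on $\mathcal H$ and satisfies
$$
[Uv]\le\rho[v],\qquad[v]\le C\|v\|_V,\qquad\|v\|_V\le[v]+C\|v\| .
$$
Let $\theta=\sqrt\rho$. For a bounded Borel function $f$ consider, as in real interpolation, the functionals
$$
K_k(f)=\inf_{v\in V}\big(\|f-v\|+\theta^k[v]\big).
$$
Then $K_k(h)=0$. Since $\|f-\Pi v\|\le\|f-v\|+[v]$, we have $o_l\le K_0(f_l)$. The lemma therefore follows by iterating the inequality
\begin{equation}\label{eq:K}
K_{k-1}\big(U(e^{it\varphi}f)\big)\le K_k(f)+C|t|\,\tilde\eps_k\|f\|\qquad(k\ge1).
\end{equation}

Let us prove \eqref{eq:K}. Since $v=0$ is allowed in the infimum, we need only consider $v$ with $\|f-v\|\le\|f\|$, and then $\|v\|\le2\|f\|$. Put $s=s_{\lfloor k/b\rfloor}$ and $v'=U(e^{its}v)$. We have
$$
\|U(e^{it\varphi}f)-v'\|\le\|f-v\|+2|t|\eps_{\lfloor k/b\rfloor}\|f\|
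$$
and
$$
[v']\le\rho\big([v]+C\|(e^{its}-1)v\|_V\big)\le\rho(1+C|t|)[v]+C|t|2^{k/b}\|f\| .
$$
Choose $t_0$ so that $\rho(1+Ct_0)\le\theta$. As $\theta^b\le1/4$, we get $\theta^{k-1}[v']\le\theta^k[v]+C|t|2^{-k/b}\|f\|$. Adding the two estimates gives \eqref{eq:K}.
\end{proof}

We can now state the main result. The standard normal distribution function is denoted by $\Phi$.

\begin{thm}\label{thm:clt}
Let $\nu$ be any Borel probability measure on the group of circle homeomorphisms satisfying {\bf (H)}. Let $\varphi$ have an approximation rate $(\eps_k)$ with $\sum_{k\ge1}\eps_k/\sqrt k<\infty$. Then for every ergodic stationary measure $\mu$ the limit
$$
\sigma^2=\lim_{n\to\infty}\tfrac1n\E_\mu\big(S_n\varphi-n\mu(\varphi)\big)^2
$$
exists and is finite. For every $x$ with $h_\mu(x)>0$, the law of $(S_n\varphi-n\mu(\varphi))/\sqrt n$ under $\Pp_x(\,\cdot\mid A_\mu)$ tends to $\mathcal N(0,\sigma^2)$. If $\sigma>0$, then for all $n\ge1$
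$$
\sup_{x\in\Sc}\sup_{y\in\mathbb R}\Big|\Pp_x\Big(\frac{S_n\varphi-n\mu(\varphi)}{\sigma\sqrt n}\le y,\ A_\mu\Big)-h_\mu(x)\Phi(y)\Big|\le C\sum_{k=0}^\infty\frac{\eps_k}{\sqrt{n+k}} .
$$
If the stationary measure is unique, for instance if $\Gamma$ acts minimally, then $h_\mu\equiv1$ and $A_\mu$ may be omitted.
\end{thm}

\begin{proof}
The existence of $\sigma$ was shown above. Fix $n$, let $|t|\le t_0$, and put $\tau=\tau_n$ and $\gamma_l=e^{-l\sigma_n^2t^2/2}$. On $F_*\setminus F$ both $f_l$ and $h$ vanish. Approximating $f_l$ by elements of $\mathcal H$ and using Proposition \ref{prop:H}(b), we obtain
\begin{equation}\label{eq:max}
u_l\le\|f_l\|_F+2o_l,\qquad\|f_n-\gamma_nh\|\le\|f_n-\gamma_n\|_F+2o_n .
\end{equation}
By Lemmas \ref{lem:block} and \ref{lem:osc}, $\|f_n-\gamma_nh\|\le C\tau|t|(1+nt^2)$. Replacing $t$ by $t/\sqrt n$ and using $\tau_n=o(\sqrt n)$, we get the convergence in law.

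Now let $\sigma>0$; constants may also depend on $\sigma$. We may assume that $n$ is so large that $\sigma_n\ge\sigma/2$. We claim that for a small $c>0$,
\begin{equation}\label{eq:cf}
\|f_n-\gamma_nh\|\le\frac{C\tau|t|}{1+nt^2}\qquad\text{for }0<|t|\le c/\tau .
\end{equation}
Since $\tau\ge\eps_0$, we may take $c$ so small that $c/\tau\le t_0$.

Let $L$ be the least multiple of $r$ with $L\ge t^{-2}$. Then $Lt^2\le C$ and $\gamma_L\le\kappa:=e^{-\sigma^2/8}<1$. Let $x\in F$. We have $f_{l+L}(x)=\E_x[e^{itS_L}f_l(X_L)]$. By Proposition \ref{prop:H}(c), $|f_l(X_L)-f_l(x)|\le2o_l$ almost surely. Hence Lemma \ref{lem:block} gives
\begin{equation}\label{eq:rec}
\|f_{l+L}-\gamma_Lf_l\|_F\le C\tau|t|u_l+2o_l\qquad\text{for }l+L\le n .
\end{equation}

Put $W=\sum_{l=0}^nu_l$. By Lemma \ref{lem:osc}, $\sum_{l\le n}o_l\le C\tau|t|W$. Summing the first inequality in \eqref{eq:max} and using \eqref{eq:rec}, we find
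$$
W\le L+(\kappa+C\tau|t|)W .
$$
If $c$ is small enough, it follows that $W\le Ct^{-2}$. Since $(u_l)$ is nonincreasing and bounded by $1$, we get $u_l\le C/(1+lt^2)$ for $l\le n$.

Next we split the sum in Lemma \ref{lem:osc}. For $k\le l/2$ we have $u_{l-k}\le C/(1+lt^2)$. For $l/2<k\le l$ we have $\tilde\eps_k\le C\tau/l$ by monotonicity, while $\sum_ku_{l-k}\le\min(l,W)\le Cl/(1+lt^2)$. Thus $o_l\le C\tau|t|/(1+lt^2)$ for $l\le n$, and the right-hand side of \eqref{eq:rec} obeys the same bound.

Write $n=l_0+qL$ with $0\le l_0<L$. By Lemma \ref{lem:block}, $\|f_{l_0}-\gamma_{l_0}\|_F\le C\tau|t|$. Iterating \eqref{eq:rec}, we obtain
$$
\|f_n-\gamma_n\|_F\le C\tau|t|\Big(\kappa^q+\sum_{j<q}\frac{\kappa^{q-1-j}}{1+j}\Big)\le\frac{C\tau|t|}{1+q}\le\frac{C\tau|t|}{1+nt^2}.
$$
Together with \eqref{eq:max} this proves \eqref{eq:cf}.

We now use Esseen's smoothing inequality \cite[XVI.3]{Fel}. If two measures of equal mass at most $1$ have Fourier transforms $f,f'$, and the second has density at most $D$, then their distribution functions differ by at most $C\int_{-T}^T|f-f'|\,|t|^{-1}\mathrm dt+CD/T$. With $T=c/\tau$ this gives
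\begin{equation}\label{eq:BE}
\sup_{x,y}\big|\Pp_x(S_n\le y\sigma_n\sqrt n,\ A)-h(x)\Phi(y)\big|\le C\tau\int_0^\infty\frac{\mathrm dt}{1+nt^2}+\frac{C\tau}{\sqrt n}\le\frac{C\tau_n}{\sqrt n}.
\end{equation}
By \eqref{eq:sums} the right-hand side is at most $CR_n$. By \eqref{eq:sigma}, replacing $\sigma_n$ with $\sigma$ costs at most $CR_n$ as well.
\end{proof}

\begin{rem}
If $\sum_k\eps_k<\infty$, the rate is $n^{-1/2}$. This covers Dini continuous observables and all spaces $V_p$. For a modulus of order $|\log t|^{-\beta}$ the rate is $n^{1/2-\beta}$ if $1/2<\beta<1$, it is $n^{-1/2}\log n$ if $\beta=1$, and it is $n^{-1/2}$ if $\beta>1$.
\end{rem}

\section{Optimality}

For $a=0,1,2$ define an orientation preserving homeomorphism $T_a$ of $\Sc$ by the lift
$$
T_a(x)=\begin{cases}2x&\text{for }\frac a3\le x\le\frac{a+1}3,\\[2pt] \frac{x+a+1}2&\text{for }\frac{a+1}3\le x\le\frac a3+1.\end{cases}
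$$
Let $\nu$ be uniform on $\{T_0,T_1,T_2\}$. At every $x$ the three images are $2x$, $x/2$ and $(x+1)/2$, in some order. Thus
\begin{equation}\label{eq:U}
Uf(x)=\tfrac13\big(f(2x)+f(x/2)+f((x+1)/2)\big).
\end{equation}
The action is minimal, since every orbit contains all iterated preimages of a point under doubling. Lebesgue measure $\mu$ is stationary. It is the only stationary measure, because Proposition \ref{prop:mal}(b) holds whenever there is no finite orbit \cite[Theorem B]{Mal}. It is not invariant, so {\bf (H)} holds. This system therefore satisfies all the assumptions of \cite{SZ}.

Let $\omega$ be a continuous, concave, nondecreasing function on $[0,\infty)$ which vanishes only at $0$, and put $\eps_k=\omega(2^{-k})$. Let $C^\omega$ be the Banach space of real functions with $\mu(f)=0$ and
$$
\|f\|_\omega=\|f\|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(d(x,y))}<\infty .
$$

\begin{thm}\label{thm:sharp}
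For the system \eqref{eq:U} and every such $\omega$ the following hold.

{\rm (a)} If $\sum_{k\ge1}\omega(2^{-k})/\sqrt k=\infty$, then for every initial distribution there is $\varphi\in C^\omega$ such that the sequence $S_n\varphi/\sqrt n$ is not tight.

{\rm (b)} If the series converges, then there is $\varphi\in C^\omega$ with $\sigma>0$ such that for all large $n$
$$
D_n:=\sup_{x,y}\big|\Pp_x(S_n\varphi\le y\sigma\sqrt n)-\Phi(y)\big|\ge c\sum_{k=0}^\infty\frac{\omega(2^{-k})}{\sqrt{n+k}} .
$$
\end{thm}

\begin{proof}
\emph{Step 1: covariances.} Let $e_l(x)=\cos(2\pi2^lx)$ for $l\ge0$, and $e_{-1}=0$. By \eqref{eq:U},
$$
Ue_l=\tfrac13e_{l+1}+\tfrac23e_{l-1}.
$$
More generally, $U$ preserves the odd part of the frequency of a cosine. For real $f,f'\in V$ of mean zero, Proposition \ref{prop:H}(d) gives $\hat f=\sum_kU^kf$. Hence
$$
\sigma(f,f')=\sum_{k\ge0}\mu(f\,U^kf')+\sum_{k\ge1}\mu(f'\,U^kf).
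$$
So $\sigma(e_l,e_{l'})\ge0$. Moreover $\sigma(e_0,e_l)\ge1/2$, because a random walk started at $l$, with steps $+1$ and $-1$ of probabilities $1/3$ and $2/3$, reaches $0$ almost surely.

We use the classical bounded Riesz products (see \cite{Zyg})
$$
\psi_j=\operatorname{Im}\prod_{l=0}^{m-1}\Big(1+\frac i{\sqrt m}\,e_{2l}\Big),\qquad m=2^j.
$$
They satisfy $\|\psi_j\|\le(1+1/m)^{m/2}\le2$ and $\Lip\psi_j\le C4^m$. A signed sum of two or more distinct powers of $4$ has odd part at least $3$ in absolute value. Therefore $\psi_j-m^{-1/2}\sum_{l<m}e_{2l}$ is a combination of cosines of mean zero which are $\sigma$-orthogonal to every $e_l$. Using also Lemma \ref{lem:poisson} for the last inequality, we obtain
\begin{equation}\label{eq:psi}
\sigma(e_l,\psi_j)\ge0,\qquad\sigma(e_0,\psi_j)\ge\tfrac12\,2^{j/2},\qquad\sigma(\psi_j)\le C2^{j/2}.
\end{equation}

\emph{Step 2: the observables.} Suppose that $t_j\downarrow0$ and that functions $v_j$ of mean zero satisfy $\|v_j\|\le2$ and $\Lip v_j\le C2^{-j}/t_j$. Then the partial sums and the sum of $\sum_j(\omega(t_j)-\omega(t_{j+1}))v_j$ are bounded in $C^\omega$. Indeed, let $d(x,y)=t$. The terms with $t_j\le t$ contribute at most $4\omega(t)$ to the increment. By concavity, the others contribute at most $C\sum_{t_j>t}2^{-j}t\,\omega(t_j)/t_j\le C\omega(t)$.

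Apply this to $e_l$ with $t_l=4^{-l}$, and to $\psi_j$ with $t_j=8^{-2^j}$. With $c_j=\eps_{3\cdot2^j}-\eps_{3\cdot2^{j+1}}$, we see that the functions
$$
\zeta_J=e_0+\sum_{l\le2^J}(\eps_{2l}-\eps_{2l+2})e_l,\qquad\chi_J=\sum_{j\le J}c_j\psi_j
$$
and their uniform limits $\zeta,\chi$ are bounded in $C^\omega$. Put $\Theta_J=\sum_{j>J}c_j2^{j/2}$. Writing $\eps_{3\cdot2^j}=\sum_{j'\ge j}c_{j'}$ and changing the order of summation, we get
\begin{equation}\label{eq:tail}
\sum_{k\ge3\cdot2^{J+1}}\frac{\eps_k}{\sqrt k}\le C\sum_{j>J}2^{j/2}\eps_{3\cdot2^j}\le C\Theta_J .
\end{equation}

\emph{Step 3: proof of {\rm (a)}.} Suppose that $S_n\varphi/\sqrt n$ is tight for every $\varphi\in C^\omega$. The sets
$$
\{\varphi:\ \Pp(|S_n\varphi|>N\sqrt n)\le1/8\text{ for all }n\},\qquad N=1,2,\dots,
$$
are closed and cover $C^\omega$. By Baire's theorem one of them contains a ball. Taking differences, we find a constant $C$ with $\Pp(|S_n\varphi|>C\|\varphi\|_\omega\sqrt n)\le1/4$ for all $n$ and $\varphi$. Theorem \ref{thm:clt} applies to the smooth functions $\chi_J$, so $\sup_J\sigma(\chi_J)<\infty$. But \eqref{eq:psi} and \eqref{eq:tail} show that $\sigma(e_0,\chi_J)\to\infty$, a contradiction.

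\emph{Step 4: the variance term in {\rm (b)}.} Now $\sum_jc_j2^{j/2}<\infty$, so $\sigma(\chi_J)\le C$. Let $\varphi=\zeta+\delta\chi$ and $P_J=\zeta_J+\delta\chi_J$, where $\delta\in(0,1)$ is small. The function $\varphi$ has approximation rate $C\eps_k$, and we use the notation of Section 5 for it.

For $J=J(n)$ we have $\|P_J-\phi_J\|\le C\eps_{\lfloor n/2\rfloor}$ and $\|P_J-\phi_J\|_V\le C4^n$. By concavity $\eps_n\ge2^{-n}\eps_0$. So Lemma \ref{lem:poisson} with $m=bn$ gives
$$
|\sigma(P_J)-\sigma_n|\le C\sqrt n\,\eps_{\lfloor n/2\rfloor}\le C\tau_n/\sqrt n .
$$
In particular $\sigma(P_J)\to\sigma$. Since $\sigma(P_J,e_0)\ge\sigma(e_0)^2>0$, we have $\sigma>0$.

For $J'>J$, the estimates of Step 1 yield
$$
\tfrac12\big(\sigma(P_{J'})^2-\sigma(P_J)^2\big)\ge\sigma(P_J,P_{J'}-P_J)\ge\big(\tfrac12\delta-C\delta^2\big)\sum_{J<j\le J'}c_j2^{j/2}.
$$
Here we used $\sigma(P_J,\zeta_{J'}-\zeta_J)\ge0$, the lower bound for $\sigma(\zeta_J,\psi_j)$ given by \eqref{eq:psi}, and $|\sigma(\chi_J,\psi_j)|\le C2^{j/2}$. For small $\delta$, letting $J'\to\infty$ gives $\sigma-\sigma(P_J)\ge c\,\Theta_J$.

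For large $n$, the Kolmogorov distance between $\mathcal N(0,\sigma^2)$ and $\mathcal N(0,\sigma_n^2)$ is at least $c|\sigma-\sigma_n|$. By \eqref{eq:BE} we conclude that
\begin{equation}\label{eq:low1}
D_n\ge c\,\Theta_{J(n)}-C\tau_n/\sqrt n .
\end{equation}

\emph{Step 5: the influence of the starting point.} Couple the chain $(X_k)$ started at $0$ with a copy $(Y_k)$ started at $1/3$ as follows. At each step apply to both the same map of $[0,1)$, chosen uniformly from $2x\bmod1$, $x/2$ and $(x+1)/2$. Let $N_k$ be the number of halvings minus the number of doublings up to time $k$. Then $X_k$ and $Y_k$ share their first $\max(N_k,0)$ binary digits, and $\Pp(N_k<k/6)\le e^{-ck}$ by Hoeffding's inequality. Hence $Z_n(f)=\sum_{k=1}^n(f(X_k)-f(Y_k))$ satisfies
$$
\|Z_n(f)\|_{L^2}\le C\|f\|_\omega\sum_{k=1}^n\big(\eps_{\lfloor k/6\rfloor}+e^{-ck}\big)\le C\|f\|_\omega\tau_n .
$$
We have $e_l(0)-e_l(1/3)=3/2$ for all $l\ge0$. The function $U^ke_l$ is a nonnegative combination of $e_0,e_1,\dots$, and a convex one if $l\ge k$. Therefore
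$$
\E Z_n(\zeta)\ge\tfrac12+\tfrac32\sum_{k=1}^n\eps_{2k}\ge c\tau_n .
$$
Decreasing $\delta$ if necessary, we get $\E Z_n(\varphi)\ge c\tau_n$.

Put $\xi=n^{-1/2}\sum_{k=1}^n\varphi(X_k)$ and $\xi'=n^{-1/2}\sum_{k=1}^n\varphi(Y_k)$. Their second moments are bounded, and their distribution functions differ by at most $2D_n$. For $H>0$ let $q(y)=\max(-H,\min(y,H))$. Then
$$
4HD_n\ge\E\big(q(\xi)-q(\xi')\big)\ge\E(\xi-\xi')-\E\big[|\xi-\xi'|\mathbf 1_{\{\max(|\xi|,|\xi'|)>H\}}\big]\ge\Big(c-\frac CH\Big)\frac{\tau_n}{\sqrt n},
$$
by the Cauchy--Schwarz and Chebyshev inequalities. Fixing a large $H$, we obtain $D_n\ge c\tau_n/\sqrt n$. With \eqref{eq:low1} this gives $D_n\ge c(\Theta_{J(n)}+\tau_n/\sqrt n)$. Finally, $R_n\le C(\Theta_{J(n)}+\tau_n/\sqrt n)$ by \eqref{eq:tail}.
\end{proof}

\begin{rem}\label{rem:rot}
Let $k$ orientation preserving homeomorphisms act minimally and preserve a probability measure. This measure has full support and no atoms, so its distribution function conjugates the maps to rotations by angles $\alpha_1,\dots,\alpha_k$. We work in these coordinates.

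By Dirichlet's theorem, for each $n$ there is $1\le q\le(6n)^k$ such that all $q\alpha_j$ lie within $1/(6n)$ of integers. For $f(x)=\cos(2\pi qx)$ and $X_0=0$ we then have $S_nf\ge n/2$, while the $\beta$-H\"older norm of $f$ is at most $Cn^{k\beta}$. If $\beta<1/(2k)$, the Baire argument of Step 3 gives a centred $\beta$-H\"older function $\varphi$ for which $S_n\varphi/\sqrt n$ is not tight. This function belongs to $V_{1/\beta}$, a space which is preserved by conjugacies.

Thus, for finite minimal systems of orientation preserving homeomorphisms, {\bf (H)} is \emph{equivalent} to the validity of the CLT, from every starting point, for all continuous observables in $\bigcup_pV_p$.
\end{rem}

\end{document}
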